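\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\cqd}{{\hfill $\rule{2mm}{2mm}$}\medskip}
\def\C{\mathbb{C}}
\def\A{{\cal A}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the Analytic Classification of Plane Curves with Two Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center} Abstract \end{center}

{\small We give a short proof of the analytic classification of plane curve
singularities with two branches, due to Hefez, Hernandes and Rodrigues Hernandes.
Both the existence and the uniqueness of the normal forms come from computing one
determinant in two ways, which shows how a flow changes a Puiseux expansion.}

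\section{Introduction}

Let $(f)$ be a germ of reduced analytic curve at the origin of $\C^2$ with exactly
two branches. Ordering the branches and choosing a primitive parametrization
$\phi_i(t_i)$ of each, we obtain a {\em bigerm} $\phi=[\phi_1,\phi_2]$. Let $\A$ be
the group of triples $(\rho_1,\rho_2,\sigma)$ of germs of analytic automorphisms of
$(\C,0)$, $(\C,0)$ and $(\C^2,0)$, acting by
\[
(\rho_1,\rho_2,\sigma)\cdot\phi=[\sigma\circ\phi_1\circ\rho_1^{-1},\
\sigma\circ\phi_2\circ\rho_2^{-1}].
\]
Two curves are analytically equivalent exactly when, for some order of the
branches, their bigerms lie in the same $\A$-orbit.

The orbits were classified by Hefez, Hernandes and Rodrigues Hernandes
\cite[Theorems 6 and 8]{HHR}, after the case of one branch was settled in
\cite{HH}. They remove terms by applying the Complete Transversal Theorem
\cite{BKP} to the tangent spaces of orbits of jets, and they obtain uniqueness from
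the connectedness of the orbits and the continuity of the reduction process. The
extension to any number of branches in \cite{HR} also rests on complete
transversals. Our aim is to prove the classification of \cite{HHR} without these
tools.

The closest earlier works are \cite{F} and \cite{FR}, both on a single branch. The
idea of removing a term by the flow of the vector field dual to a differential is
due to Fortuny Ayuso \cite{F}, who controls the flow by an induction on its Taylor
coefficients and a comparison with a second flow, tangent to the curve. Fortuny
Ayuso and Rib\'on \cite{FR} develop this idea by means of blow-ups into a solution
of the moduli problem for branches, and they also use the classical fact that a
unipotent automorphism is a formal flow. Thus the statement of our
Proposition~\ref{key} is essentially theirs. What we add is its proof by a single
determinant, and the deduction from it of the whole classification for two
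branches. The only results we use without proof are the existence of the conductor
of a reduced curve and the analytic dependence of solutions of differential
equations on initial conditions.

We keep the notation of \cite{HHR} where possible. Let $\m$ be the maximal ideal of
$\C\{x,y\}$, let $j^k$ denote the $k$-jet, and let $m=(m_1,m_2)$ be the pair of
multiplicities of the branches. A linear change of coordinates puts us in one of
two cases, indexed by $\delta$.\smallskip

\noindent Case $\delta=1$) The tangents are $y=0$ and $x=0$. We put
$(u_1,v_1)=(x,y)$ and $(u_2,v_2)=(y,x)$.\smallskip

\noindent Case $\delta=2$) Both tangents are $y=0$. We put
$(u_1,v_1)=(u_2,v_2)=(x,y)$.\smallskip

\noindent Taking an $m_i$-th root of $u_i\circ\phi_i$ as parameter, we bring $\phi$
to {\em Puiseux form}:
\[
u_i\circ\phi_i=t_i^{m_i},\qquad
v_i\circ\phi_i=s_i=\sum_{j>m_i}a_{ij}t_i^j,\qquad i=1,2.
\]
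From now on bigerms are in this form, and we write $s(\phi)=(s_1,s_2)$.

Let $G$ be the group of automorphisms $\sigma$ of $(\C^2,0)$ with
$j^1\sigma=(x+(\delta-1)by,\,y)$ for some $b\in\C$, and let
\[
\A[\delta]=\{(\rho_1,\rho_2,\sigma)\in\A;\ j^1\rho_i=t_i,\ \sigma\in G\}.
\]
If $\sigma\in G$, then $u_i\circ\sigma\circ\phi_i=t_i^{m_i}+\cdots$ and
$\ord(v_i\circ\sigma\circ\phi_i)>m_i$. So exactly one element
$(\rho_1,\rho_2,\sigma)\in\A[\delta]$ takes $\phi$ to a Puiseux form, namely the one
with
\begin{equation}\label{rho}
\rho_i=t_i\,\big(t_i^{-m_i}\,u_i\circ\sigma\circ\phi_i\big)^{1/m_i},
\end{equation}
where the root has constant term $1$. We denote this Puiseux form by
$\sigma*\phi$. Changing $\sigma$ by terms in $\m^{k+1}$ changes $\sigma\circ\phi_i$
in order at least $(k+1)m_i$, and $\rho_i$ in order at least $km_i+1$. Hence
\begin{equation}\label{jets}
j^k(\sigma*\phi)\ \text{ depends only on $\phi$ and $j^k\sigma$.}
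\end{equation}

In Section 2 we classify bigerms under $\A[\delta]$. In Section 3 we pass to $\A$,
where only homotheties remain to be considered.

\section{Normal Forms}

Consider the vector space of differentials
\[
\Omega[\delta]=\m^2dx+\m^2dy+\C\,(\delta-1)\,y\,dy .
\]
To $\omega\in\Omega[\delta]$ we attach the pair of power series
\[
h_\omega=(h_{\omega,1},h_{\omega,2}),\qquad
h_{\omega,i}=\frac{\phi_i^*\omega}{m_it_i^{m_i-1}dt_i}.
\]
The invariant of \cite{HHR} is the set
\[
\Lambda[\delta]=\{(\ord h_{\omega,1},\ord h_{\omega,2});\ \omega\in\Omega[\delta]\}.
\]
If $\sigma\in G$, or if $\sigma$ is linear and diagonal, then $\sigma^*$ preserves
$\m^2dx+\m^2dy$ and, modulo this space, multiplies $y\,dy$ by a nonzero constant.
So $\sigma^*\Omega[\delta]=\Omega[\delta]$, and $\Lambda[\delta]$ is not changed by
such a $\sigma$, nor by reparametrizations.

For $\underline{k}=(k,k)$, the fibers $F_1(\underline{k})$ and $F_2(\underline{k})$
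consist of the points of $\Lambda[\delta]$ of the form $(k,l)$ and $(l,k)$,
respectively, with $l>k$. We write $\underline{k}\in M$, and call $\underline{k}$
maximal, if $\underline{k}\in\Lambda[\delta]$ and both fibers are empty. We allow
$l=\infty$. This does not affect which fibers are empty, since we may add
$(x+y)^Nd(x+y)$ to $\omega$, with $N$ large.

As in the theory of standard bases, we order the monomials of
$\C\{t_1\}\times\C\{t_2\}$:
\[
t_1\prec t_2\prec t_1^2\prec t_2^2\prec t_1^3\prec\cdots .
\]
The {\em initial monomial} of a nonzero pair of series is the first one that occurs
in it. A monomial is {\em removable} if it is the initial monomial of some
$h_\omega$. This notion depends only on $\Lambda[\delta]$, and in fact
\begin{equation}\label{removable}
\begin{array}{l}
t_1^k \text{ is removable}\iff F_1(\underline{k})\neq\emptyset\ \text{ or }\
\underline{k}\in M,\\[2pt]
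t_2^k \text{ is removable}\iff F_2(\underline{k})\neq\emptyset .
\end{array}
\end{equation}
The only point to check is that $\underline{k}\in\Lambda[\delta]$ and
$F_2(\underline{k})\neq\emptyset$ imply $F_1(\underline{k})\neq\emptyset$. For this,
take a linear combination of the two differentials in which $t_2^k$ cancels.

The image of $\C\{x,y\}$ in $\C\{t_1\}\times\C\{t_2\}$ contains
$t_1^{c_1}\C\{t_1\}\times t_2^{c_2}\C\{t_2\}$, where $(c_1,c_2)$, with $c_i\geq1$,
is the conductor of the semigroup of values $\Gamma$ of the curve (cf.\ \cite{Ga}).
The number $c=\max\{c_1+m_1,c_2+m_2\}$ is constant on each $\A$-orbit.

\begin{lemma}\label{tail}
All monomials of degree at least $c$ are removable. Any change in the coefficients
of these monomials in $s(\phi)$, by convergent series, gives an
$\A[\delta]$-equivalent bigerm.
\end{lemma}
\pf Let $\Delta_i\in t_i^c\,\C\{t_i\}$. Since $x+y$ has order $m_i$ on $\phi_i$,
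there is $g_i\in(x+y)\m\subset\m^2$ that restricts to $\Delta_i$ on the $i$-th
branch and to $0$ on the other. For $\omega=g_i\,du_i$, the pair $h_\omega$ is
$\Delta_i$ on the $i$-th branch and $0$ on the other, which proves the first claim.
Composing $\phi$ with $(x+g_2,\,y+g_1)$ if $\delta=1$, or with $(x,\,y+g_1+g_2)$ if
$\delta=2$, adds $(\Delta_1,\Delta_2)$ to $s(\phi)$. \cqd

To $\omega=q\,dx-p\,dy$ we associate the vector field
$\xi=p\,\partial_x+q\,\partial_y$. Then $\omega\in\Omega[\delta]$ if and only if
$j^1\xi=(\delta-1)by\,\partial_x$ for some $b\in\C$. In that case $\xi(0)=0$, so the
flow $\sigma_\tau(x,y)$ of $\xi$ is defined and analytic near $[0,1]\times\{0\}$. Its
linear part is $(x+\tau(\delta-1)by,\,y)$, so $\sigma_\tau\in G$. We write
$\sigma^\omega$ for the time-one map. The next lemma is classical (cf.\ \cite{IY}).

\begin{lemma}\label{log}
For every $\sigma\in G$ and $k\geq1$ there is $\omega\in\Omega[\delta]$ with
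$j^k\sigma^\omega=j^k\sigma$.
\end{lemma}
\pf The automorphism $\sigma^*$ of the algebra $R=\C\{x,y\}/\m^{k+1}$ is unipotent,
because it is so on $\m/\m^2$. Let $D=\log\sigma^*$, a nilpotent operator. The
identity $e^{\tau D}(gg')=e^{\tau D}(g)\,e^{\tau D}(g')$ is polynomial in $\tau$ and
holds for $\tau=1,2,\ldots$, hence for all $\tau$. Differentiating at $\tau=0$ shows
that $D$ is a derivation. Modulo $\m^2$ we have $Dx=(\delta-1)by$ and $Dy=0$. Lift
$Dx$ and $Dy$ to polynomials $p$ and $q$. Then
$\omega=q\,dx-p\,dy\in\Omega[\delta]$, the field $\xi$ induces $D$ on $R$, and its
time-one map induces $e^D=\sigma^*$. \cqd

We now come to the main step. By the {\em initial term} of a series in one variable
we mean its nonzero term of least degree, or $0$ for the zero series. Define
$\epsilon_i=\pm1$ by $du_i\wedge dv_i=\epsilon_i\,dx\wedge dy$.

\begin{proposition}\label{key}
Let $\omega\in\Omega[\delta]$. For $i=1,2$, the series
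$s_i(\sigma^\omega*\phi)-s_i(\phi)$ and $\epsilon_ih_{\omega,i}$ have the same
initial term.
\end{proposition}
\pf Fix $i$, write $t=t_i$, and use the coordinates $(u_i,v_i)$. Let
$S(\tau,t)=s_i(\sigma_\tau*\phi)$, and let $\rho=\rho(\tau,t)$ be given by
(\ref{rho}) for $\sigma_\tau$. Both are analytic near $[0,1]\times\{0\}$. The moving
branch has two expressions:
\[
\Phi(\tau,t)=\sigma_\tau(\phi_i(t))=\big(\rho^{m_i},\,S(\tau,\rho)\big).
\]
We compute $\det(\partial_t\Phi,\partial_\tau\Phi)$ from each of them.

Since $\sigma_{\tau+\tau'}=\sigma_\tau\circ\sigma_{\tau'}$, the vectors
$\partial_t\Phi$ and $\partial_\tau\Phi$ are the images of $\phi_i'$ and
$\xi(\phi_i)$ under the differential of $\sigma_\tau$. Also
$(dx\wedge dy)(\phi_i',\xi)=\omega(\phi_i')$. So, if $J_\tau$ is the Jacobian
determinant of $\sigma_\tau$,
\[
\det(\partial_t\Phi,\partial_\tau\Phi)
=J_\tau(\phi_i(t))\;m_it^{m_i-1}\;\epsilon_ih_{\omega,i}(t).
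\]
In the second expression, $\partial_\tau\Phi$ is $(0,(\partial_\tau S)(\tau,\rho))$
plus a multiple of $\partial_t\Phi$. So
\[
\det(\partial_t\Phi,\partial_\tau\Phi)
=\partial_t\rho\;m_i\rho^{m_i-1}\;(\partial_\tau S)(\tau,\rho).
\]
Now $J_\tau(0)=1$ and $\rho=t+\cdots$. Comparing the two results, we see that for
every $\tau$ the series $\partial_\tau S$ has the same initial term as
$\epsilon_ih_{\omega,i}$. It remains to integrate over $\tau\in[0,1]$. \cqd

We call $\phi$ a {\em normal form} if no removable monomial occurs in $s(\phi)$.

\begin{theorem}\label{main}{\sc ($\A[\delta]$-normal form)}
Every bigerm $\phi$ in Puiseux form is $\A[\delta]$-equivalent to exactly one normal
form, that is, to exactly one Puiseux form with
\[
s_1=\sum_{\substack{\underline{j}\notin M\\ F_1(\underline{j})=\emptyset}}
a_{1j}t_1^j,\qquad
s_2=\sum_{F_2(\underline{j})=\emptyset}a_{2j}t_2^j .
\]
These sums involve only exponents $j<c$.
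\end{theorem}
\pf The two descriptions agree by (\ref{removable}), and the bound on $j$ follows
from Lemma~\ref{tail}. Recall that $\A[\delta]$-equivalent bigerms have the same
removable monomials.

{\em Existence.} Let $t_i^k$ be the first removable monomial that occurs in
$s(\phi)$, and choose $\omega$ such that $t_i^k$ is the initial monomial of
$h_\omega$. Multiplying $\omega$ by a constant, we may assume that its coefficient
in $h_\omega$ is $-\epsilon_ia_{ik}$. By Proposition~\ref{key}, passing to
$\sigma^\omega*\phi$ deletes this monomial and does not alter the coefficients of
the earlier ones. After finitely many such steps, no removable monomial of degree
less than $c$ is left. Lemma~\ref{tail} deletes all the others at once.

{\em Uniqueness.} Suppose that $\phi$ and $\psi=\sigma*\phi$ are distinct normal
forms, and let $t_i^k$ be the initial monomial of $s(\psi)-s(\phi)$. By
Lemma~\ref{log} and (\ref{jets}), there is $\omega\in\Omega[\delta]$ such that
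$\sigma^\omega*\phi$ has the same $k$-jet as $\psi$. By Proposition~\ref{key},
$t_i^k$ is the initial monomial of $h_\omega$, so it is removable. But it occurs in
$s(\phi)$ or in $s(\psi)$, a contradiction. \cqd

\section{Homothety Action}

By a {\em homothety} we mean an element
$(\alpha_1t_1,\alpha_2t_2,(\beta x,\gamma y))$ of $\A$ that preserves Puiseux forms.
The condition for this, and the effect on the coefficients, are as follows:
\begin{equation}\label{homothety}
\begin{array}{lll}
\delta=1: & \alpha_1^{m_1}=\beta,\ \ \alpha_2^{m_2}=\gamma; &
a_{1j}\mapsto\gamma\alpha_1^{-j}a_{1j},\ \ a_{2j}\mapsto\beta\alpha_2^{-j}a_{2j};\\[3pt]
\delta=2: & \alpha_1^{m_1}=\alpha_2^{m_2}=\beta; &
a_{ij}\mapsto\gamma\alpha_i^{-j}a_{ij}.
\end{array}
\end{equation}
A homothety changes neither the monomials that occur nor the removable ones, so it
takes normal forms to normal forms.

\begin{proposition}\label{reduction}
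Two normal forms are $\A$-equivalent if and only if a homothety takes one to the
other.
\end{proposition}
\pf Let $\phi$ and $\psi=(\rho_1,\rho_2,\sigma)\cdot\phi$ be normal forms. They have
the same $\delta$ and $m$, and $j^1\sigma$ preserves the tangent of each branch. So
$\sigma=L\circ\sigma'$, with $L$ linear and diagonal and $\sigma'\in G$. Then
$\psi=(\tilde\rho_1,\tilde\rho_2,L)\cdot(\sigma'*\phi)$ for some $\tilde\rho_i$.
Comparing $u_i$-coordinates, we find that $\tilde\rho_i^{\,m_i}$ is a constant
multiple of $t_i^{m_i}$, so $(\tilde\rho_1,\tilde\rho_2,L)$ is a homothety. Hence
$\sigma'*\phi$ is a normal form, and it equals $\phi$ by Theorem~\ref{main}. The
converse is clear. \cqd

It remains to rescale the coefficients. Take $\beta=e^P$, $\gamma=e^Q$,
$\alpha_1=e^{P/m_1}$, and $\alpha_2=e^{Q/m_2}$ or $e^{P/m_2}$ according as
$\delta=1$ or $2$. Then $a_{ij}$ is multiplied by the exponential of
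$Q-jP/m_i$, unless $\delta=1$ and $i=2$, when it is multiplied by the exponential of
$P-jQ/m_2$. As $j>m_i$, two of these linear forms in $P,Q$ are independent, except
for those of $a_{1j}$ and $a_{2j'}$ when $\delta=2$ and $j/m_1=j'/m_2$. With this
exception, any two nonzero coefficients can be made equal to $1$ simultaneously.

\begin{theorem}\label{list}
Every bigerm is $\A$-equivalent to a normal form of one of the following types. In
{\rm a)} and {\rm a$'$)}, $r$ is the first index for which $s_r$ has more than one
term.\medskip

\noindent{\bf Distinct tangents}
\begin{enumerate}
\item[\rm a)] $[(t_1^{m_1},s_1),(s_2,t_2^{m_2})]$, with
$s_r=t_r^j+t_r^k+\sum_{l>k}a_{rl}t_r^l$ and $j<k$;
\item[\rm b)] $[(t_1^{m_1},t_1^{j_1}),(t_2^{j_2},t_2^{m_2})]$;
\item[\rm c)] $[(t_1^{m_1},t_1^{j_1}),(0,t_2)]$ or $[(t_1,0),(t_2^{j_2},t_2^{m_2})]$;
\item[\rm d)] $[(t_1,0),(0,t_2)]$.
\end{enumerate}
\noindent{\bf Same tangent}
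\begin{enumerate}
\item[\rm a$'$)] $[(t_1^{m_1},s_1),(t_2^{m_2},s_2)]$, with
$s_r=t_r^j+t_r^k+\sum_{l>k}a_{rl}t_r^l$ and $j<k$;
\item[\rm b$'$)] $[(t_1^{m_1},t_1^{j_1}),(t_2^{m_2},t_2^{j_2})]$, with
$(m_1,j_1)\neq(m_2,j_2)$;
\item[\rm c$'$)] $[(t_1^{m_1},t_1^{j_1}),(t_2^{m_1},at_2^{j_1})]$, with
$a^{m_1}\notin\{0,1\}$;
\item[\rm d$'$)] $[(t_1^{m_1},t_1^{j_1}),(t_2,0)]$ or $[(t_1,0),(t_2^{m_2},t_2^{j_2})]$.
\end{enumerate}
Two $\A$-equivalent normal forms in this list have the same type, multiplicities and
monomials, and so they coincide unless the type is {\rm a)}, {\rm a$'$)} or
{\rm c$'$)}. In type {\rm c$'$)}, the coefficients $a$ and $b$ give equivalent
bigerms if and only if $a^{m_1}=b^{m_1}$. In types {\rm a)} and {\rm a$'$)}, with
$r'=3-r$, the coefficients $a_{il}$ and $b_{il}$ give equivalent bigerms if and only
if there are $\alpha,\zeta\in\C^*$ such that $\alpha^{k-j}=1$ and, for all $l$,
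\[
b_{rl}=\alpha^{j-l}a_{rl}\quad\text{and}\quad
\left\{\begin{array}{lll}
\zeta^{m_{r'}}=\alpha^{j}, & b_{r'l}=\alpha^{m_r}\zeta^{-l}a_{r'l} &
\text{in type {\rm a)}},\\[3pt]
\zeta^{m_{r'}}=\alpha^{m_r}, & b_{r'l}=\alpha^{j}\zeta^{-l}a_{r'l} &
\text{in type {\rm a$'$)}}.
\end{array}\right.
\]
\end{theorem}
\pf Start from the normal form given by Theorem~\ref{main}. If some $s_i$ has more
than one term, rescaling the first two terms of $s_r$ gives a) or a$'$). Otherwise,
by primitivity, each branch has either $s_i=0$ and $m_i=1$, or $s_i$ a single term
of degree $j_i$ prime to $m_i$. All nonzero coefficients can then be made $1$,
unless $\delta=2$ and $(m_1,j_1)=(m_2,j_2)$. In that case we rescale $s_1$ only and
get c$'$), where $a^{m_1}\neq1$ because the branches are distinct. For the same
reason $s_1=s_2=0$ does not occur when $\delta=2$.

The other assertions follow from Proposition~\ref{reduction} and
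(\ref{homothety}). In type c$'$), the homotheties that fix $s_1$ multiply $a$ by
$(\alpha_1/\alpha_2)^{j_1}$, which runs over all $m_1$-th roots of unity. In types
a) and a$'$), put $\alpha=\alpha_r$ and $\zeta=\alpha_{r'}$. The homothety multiplies
$u_r$ by $\alpha^{m_r}$, and it keeps the first two coefficients of $s_r$ equal to
$1$ exactly when it multiplies $v_r$ by $\alpha^j=\alpha^k$. Substituting in
(\ref{homothety}) gives the stated formulas. \cqd

\section{Final Remarks}

To decide whether two curves are analytically equivalent, we reduce their bigerms
as in Theorem~\ref{main} and compare the results by Theorem~\ref{list}. If the test
fails, we repeat it with the branches of one curve exchanged.

Theorem~\ref{list} differs in two details from Theorem 8 of the arXiv version of
\cite{HHR} and the discussion after it. First, the invariant in type c$'$) is
$a^{m_1}$ rather than $a$, since $t_2$ may be multiplied by an $m_1$-th root of
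unity.

Second, that list displays only $r=1$ and the first alternatives in c) and d$'$). If
the exponents $j$ and $k$ are allowed to be removable, the shorter list is indeed
complete: when $s_1$ has fewer than two terms, Lemma~\ref{tail} lets us add terms of
high degree to it and then rescale. For normal forms, however, $r=2$ is needed even
if the branches may be exchanged. Consider
\[
[(t_1^3,t_1^4),\,(t_2^3,\,2t_2^4+t_2^5)].
\]
The differential $y\,dy$ gives $(5,5)\in\Lambda[2]$. The space $\m^2dx+\m^2dy$ gives
every $(l,l)$ with $l\geq6$, and no order below $6$. So, in either order of the
branches, $t_1^l$ is removable for all $l\geq5$, while $t_1^4$, $t_2^4$ and $t_2^5$
are not. In the given order the reduction does not touch the terms of degree at most
$5$. In the opposite order, removing $t_1^5$ creates a term in $t_2^5$, by
Proposition~\ref{key}. Both normal forms therefore have $r=2$.

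Finally, only the translation (\ref{removable}) into fibers depends in an essential
way on there being two branches. For any number of branches, take linear
coordinates $(u_i,v_i)$ in which $v_i=0$ is the $i$-th tangent. Use $\delta=2$ and
$(u_i,v_i)=(x,y)$ if all tangents coincide, and $\delta=1$ otherwise. Order the
monomials by degree and then by branch. In Lemma~\ref{tail}, replace $x+y$ by a
general linear form and compose with ${\rm id}+\sum g_ie_i$, where $e_i$ is the
constant vector $\partial/\partial v_i$. The $\epsilon_i$ become nonzero constants,
and the same proof shows that each $\A[\delta]$-orbit contains exactly one Puiseux
form without removable monomials. Normal forms in this generality were first
obtained in \cite{HR}.

\end{document}
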